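# The ruled residue theorem for conics by a dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta and Becher proved that a valuation of residue characteristic different from 2 has at most one extension to the function field of a conic whose residue field is transcendental and not ruled. They also determined when this extension exists. We give a short proof of both results. The main step is that two subspaces of more than half the dimension of a vector space must meet. Ohm's ruled residue theorem is not assumed; it is a special case of our only lemma. The method also removes the restriction on the characteristic from the uniqueness theorem.

## 1. Introduction

A *function field* $F/E$ is a finitely generated field extension of transcendence degree one. It is *ruled* if $F$ is a rational function field over a finite extension of $E$. As in [GB], it is *regular* if $E$ is algebraically closed in $F$.

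Throughout, $v$ is a valuation on $E$ with valuation ring $\mathcal O$, residue field $\kappa$ and arbitrary value group $\Gamma$. An extension $w$ of $v$ has residue field $\kappa_w$ and value group $\Gamma_w$. Bars denote residues, and equivalent extensions are identified. We call $w$

- *unramified* if $\Gamma_w=\Gamma$;
- *regular* if $\kappa_w/\kappa$ is transcendental and regular;
- *non-ruled* if $\kappa_w/\kappa$ is transcendental and not ruled.

**Theorem A.** *Let $F/E$ be a regular function field of genus zero, and let $w$ be a non-ruled extension of $v$ to $F$. Then $w$ is unramified, $\kappa_w/\kappa$ is a regular function field of genus zero, and $w$ is the only regular extension of $v$ to $F$. In particular, $v$ has at most one non-ruled extension to $F$.*

**Theorem B.** *Suppose $\operatorname{char}\kappa\ne2$. Let $Q$ be a quaternion algebra over $E$, and let $F=E(Q)$ be the function field of its conic. If $v$ is trivial, assume that $Q$ is not split. The following are equivalent:*

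(i) *$v$ has a non-ruled extension to $F$;*

(ii) *$v$ has exactly one regular extension to $F$;*

(iii) *$v$ has an unramified extension to a valuation on $Q$.*

*When these hold, the extension in* (i) *is unique and equals the one in* (ii).

For $\operatorname{char}\kappa\neq2$, these are Theorems I and II of [GB], where regularity of $F/E$ is a standing assumption.

The proviso about trivial $v$ is missing from the arXiv version of [GB], but it is necessary. If $v$ is trivial, its only extension to $F$ with transcendental residue field is the trivial one, whose residue field is $F$. If $Q$ is also split, then (ii) holds while (i) and (iii) fail.

### Previous work

Ohm [O] proved that $v$ has no non-ruled extension to a ruled function field. The discrete case is due to Nagata [N]. For conics with $\operatorname{char}\kappa\ne2$, Khanduja and Garg [KG] showed that a non-ruled extension is unramified and that its residue field is the function field of a conic over $\kappa$. Gupta and Becher [GB] proved uniqueness and Theorem B.

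The proof in [GB] starts from a refined form of Ohm's theorem. It describes value groups by polynomials of small degree, compares Ohm indices over $E$ and over a quadratic extension of $E$, and analyses a biquadratic extension case by case. For Theorem B it also uses a criterion for extending valuations to division algebras. Related methods treat elliptic and hyperelliptic curves [BGM, GM].

Dutta [D] proved uniqueness for the curves $y^p=ax^p+c$, where $p\ne\operatorname{char}\kappa$ is prime and $E$ contains a primitive $p$-th root of unity. His proof uses Ohm's theorem, minimal pairs and henselization. Becher and Grimm [BG] used arithmetic surfaces to show that there are at most $g+1$ non-ruled extensions in genus $g$, provided that $\Gamma=\mathbb Z$ and $\kappa$ is perfect.

### What is new

The main contribution is the proof in Sections 3–5. It uses only the four textbook facts of Section 2, and it never extends the field of constants.

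From Ohm we take the idea of choosing an element $x$ of least degree with transcendental residue and considering polynomials in $x$ with coefficients of smaller degree (see also [GB, Lemma 2.7]). We apply this idea directly in $F$. The new observation is that the coefficients need not span $F$ over $E(x)$: spanning more than half of $F$ is enough. This is the pigeonhole argument familiar from Thue's lemma and Padé approximation.

Section 6 proves Theorem A in residue characteristic 2. Such an extension was expected in [GB], and to my knowledge it is new for general valuations. That section is not needed for the theorems of [GB].

## 2. Standard facts

Call $x$ *residually transcendental* (*r.t.*) for $w$ if $w(x)=0$ and $\bar x$ is transcendental over $\kappa$.

**(F1) Gauss extension** [EP, Corollary 2.2.2]. If $x$ is transcendental over $E$, there is exactly one extension of $v$ to $E(x)$ for which $x$ is r.t. It has value group $\Gamma$ and residue field $\kappa(\bar x)$. The value of a polynomial in $x$ is the least value of its coefficients.

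**(F2) Fundamental inequality** [EP, §3.1 and Theorem 3.3.4]. A valuation extends to every field extension of finite degree $n$. The ramification indices and residue degrees of its extensions satisfy $\sum e_if_i\le n$. In particular, an extension of residue degree $n$ is unramified and is the only extension. It is therefore invariant under automorphisms over the base field.

**(F3) Riemann–Roch** [S, §§1.4–1.5]. Let $F/E$ be a regular function field of genus $g$. For $z\in F\setminus E$, the pole divisor of $z$ has degree $[F:E(z)]$. For a divisor $D$, the space
$$L(D)=\{z\in F^\times:(z)+D\ge0\}\cup\{0\}$$
has dimension at least $\deg D+1-g$, with equality if $\deg D>2g-2$. Canonical divisors have degree $2g-2$. So in genus zero there are divisors of every even degree.

**(F4) Quaternion algebras** [GS, Chapter 1], [L, Theorem III.2.7]. Let $k$ be a field with $\operatorname{char}k\ne2$, and let $a,b\in k^\times$. The algebra $Q=(a,b)_k$ has generators $i,j$ with $i^2=a$, $j^2=b$ and $ji=-ij$. The function field $k(Q)=k(x)(\sqrt{ax^2+b})$ is regular of genus zero and depends only on $Q$ up to isomorphism. The following are equivalent: $Q$ is split; $Q$ is not a division algebra; $ar^2+bs^2=1$ for some $r,s\in k$; $k(Q)/k$ is rational.

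## 3. The dimension count

Let $F/E$ be a regular function field, and let $w$ be an extension of $v$ with $\kappa_w/\kappa$ transcendental. Let $\ell$ be the algebraic closure of $\kappa$ in $\kappa_w$. Choose an r.t. element $x\in F$ for which
$$n=[F:E(x)]$$
is as small as possible. By (F1) and (F2),
$$[\ell:\kappa]=[\ell(\bar x):\kappa(\bar x)]\le[\kappa_w:\kappa(\bar x)]\le n. \tag{1}$$

**Lemma.** *If there is a divisor $D$ with $\deg D<n<2\dim L(D)$, then $\kappa_w=\ell(\bar x)$. In particular, $\kappa_w/\kappa$ is ruled.*

*Proof.* For nonzero $p,p'\in L(D)$, the pole divisor of $p/p'$ is at most $(p')+D$, so it has degree less than $n$. By the choice of $n$, the element $p/p'$ is not r.t. Thus
$$\overline{p/p'}\in\ell\qquad\text{whenever } w(p/p')\ge0. \tag{2}$$

Consider a sum $P=\sum_m p_mx^m$ with coefficients $p_m\in L(D)$, not all zero. Let $p$ be a coefficient of least value. By (2), the residue of $P/p$ is a nonzero polynomial in $\bar x$ over $\ell$. Since $\bar x$ is transcendental over $\ell$, we get
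$$P=p\,\varepsilon,\qquad 0\ne p\in L(D),\quad w(\varepsilon)=0,\quad \bar\varepsilon\in\ell[\bar x]. \tag{3}$$
In particular $P\ne0$. Hence an $E$-basis of $L(D)$ is linearly independent over $E[x]$. So the $E(x)$-span $W$ of $L(D)$ has dimension greater than $n/2$.

Let $z\in F$ with $w(z)=0$. The subspaces $W$ and $zW$ of the $n$-dimensional $E(x)$-space $F$ have a nonzero element in common. Clearing denominators gives $z=P/P'$ for two sums $P,P'$ as above. By (3),
$$z=\frac p{p'}\cdot\frac{\varepsilon}{\varepsilon'}.$$
Here $w(p/p')=0$, so (2) and (3) give $\bar z\in\ell(\bar x)$. ∎

When $F/E$ is rational, any divisor of degree $n-1$ satisfies the hypothesis. This is Ohm's theorem.

## 4. Proof of Theorem A for $\operatorname{char}\kappa\ne2$

Let $w$ be non-ruled, and choose $x$, $n$ and $\ell$ as in Section 3.

**Step 1: $w$ is regular and unramified.** Take a divisor $D$ of degree $n-1$ or $n-2$, whichever is even. If $n\ge3$, then $\dim L(D)\ge n-1>n/2$, and the Lemma makes $\kappa_w/\kappa$ ruled. Therefore $n\le2$.

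Since $\kappa_w\ne\ell(\bar x)$, the first inequality in (1) is strict. This forces
$$\ell=\kappa,\qquad [\kappa_w:\kappa(\bar x)]=[F:E(x)]=2.$$
So $w$ is regular. By (F1) and (F2), it is unramified, and it is the only extension of $v$ to $F$ for which $x$ is r.t.

**Step 2: an equation.** We show the following.

> $(*)$ There are $y\in F$ with $w(y)=0$ and a quadratic form $q\in\mathcal O[X,Y,Z]$, in which $Y^2$ has coefficient $1$, such that $q(x,y,1)=0$ and $\kappa_w=\kappa(\bar x,\bar y)$.

Let $\sigma$ be the nontrivial automorphism of $F/E(x)$, and let $A$ be the pole divisor of $x$. Both $w$ and $A$ are $\sigma$-invariant. The space $L(mA)\cap E(x)$ consists of the polynomials in $x$ of degree at most $m$.

As $\dim L(A)=3$, there is $z\in L(A)\setminus E(x)$. Then $y=z-\sigma z$ is a nonzero element of $L(A)$ with $\sigma y=-y$. Hence $y^2=f(x)$ for a polynomial $f$ of degree at most $2$. Since $\Gamma_w=\Gamma$, we may scale $y$ by an element of $E^\times$ so that $w(y)=0$. Then $f$ has coefficients in $\mathcal O$.

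If $r,s\in E(x)$ and $w(r+sy)\ge0$, then also $w(r-sy)\ge0$. Adding and subtracting gives $w(r),w(s)\ge0$. Thus $\kappa_w=\kappa(\bar x,\bar y)$, and $(*)$ holds with $q=Y^2-Z^2f(X/Z)$.

**Step 3: the reduced conic.** Since $\bar y$ has degree $2$ over $\kappa(\bar x)$, the form $\bar q$ is irreducible, and $\kappa_w$ is the function field of the conic $\bar q=0$.

This conic has no $\kappa$-point. Otherwise, move the point to $(0:0:1)$, so that the equation becomes $Z\lambda(X,Y)+\mu(X,Y)=0$. If $\lambda\ne0$, the function field is generated by $X/Y$. If $\lambda=0$, it is generated by $Z/Y$ and the algebraic element $X/Y$. In both cases it is ruled, a contradiction.

Thus $\bar q$ is anisotropic. In characteristic different from $2$ this makes the conic smooth, so $\kappa_w/\kappa$ has genus zero.

**Step 4: uniqueness.** Let $w'$ be any regular extension of $v$ to $F$, and suppose that $x$ is not r.t. for $w'$. Put $h=1$ if $w'(x)\ge0$, and $h=x$ otherwise. The $w'$-residues of $x/h$ and $1/h$ then lie in $\kappa$, and one of them is $1$.

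The equation $q(x/h,\,y/h,\,1/h)=0$ is monic in $y/h$. So $w'(y/h)\ge0$, and the residue of $y/h$ is algebraic over $\kappa$, hence lies in $\kappa$. These three residues give a $\kappa$-point of $\bar q=0$, contradicting Step 3.

Therefore $x$ is r.t. for $w'$, and $w'=w$ by Step 1. Every non-ruled extension is regular, again by Step 1, so $w$ is also the only non-ruled extension. ∎

## 5. Proof of Theorem B

Theorem A gives (i)⇒(ii) and the last sentence of Theorem B.

Write $Q=(a,b)_E$. After multiplying $a$ and $b$ by squares, we may assume that each is a unit or has value outside $2\Gamma$. For whichever presentation of $Q$ is in use, write $F=E(x,y)$ with $y^2=ax^2+b$.

**Case 1: $a,b$ are units and $\bar Q=(\bar a,\bar b)_\kappa$ is a division algebra.** We show that all three conditions hold.

Let $w$ be an extension of $v$ to $F$ for which $x$ is r.t. Its residue field contains $\kappa(\bar x)\bigl(\sqrt{\bar a\bar x^2+\bar b}\bigr)=\kappa(\bar Q)$, and equals this field by (F2). By (F4) it is regular and not rational, so it is not ruled. This proves (i), and hence (ii).

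For (iii), put
$$u(c_0+c_1i+c_2j+c_3ij)=\min_m v(c_m).$$
Two elements with $u=0$ have nonzero images in the division algebra $\bar Q$, so their product also has $u=0$. Scaling by $E^\times$ gives $u(zz')=u(z)+u(z')$ for all $z,z'\in Q$. The ultrametric inequality is clear. So $u$ is an unramified extension of $v$ to $Q$.

**Case 2: otherwise.** We show that all three conditions fail. Here $v$ is nontrivial, by the proviso in the theorem. We can choose the presentation so that
$$v(a)\notin2\Gamma\qquad\text{or}\qquad v(1-a)>0. \tag{4}$$
Indeed, if $a$ or $b$ is not a unit, we exchange them if necessary. If both are units, then $\bar Q$ is split, so $a'=ar^2+bs^2$ has residue $1$ for some $r,s\in\mathcal O$. The anticommuting elements $ri+sj$ and $ij$ then give $Q\cong(a',-ab)_E$.

We use one observation twice. Let $u$ be an unramified extension of $v$ to $Q$ or to $F$, and let $t\ne0$ satisfy $u(1+t)=u(1-t)$. This common value is at most $u(2)=0$. Therefore
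$$u(t^2)\in2\Gamma\qquad\text{and}\qquad u(1-t^2)\le0. \tag{5}$$

Suppose that $u$ is as in (iii). Since $j(1+i)=(1-i)j$, we may take $t=i$. Then (5) contradicts (4). So (iii) fails.

To treat (ii), we use Gauss extensions as in [GB, Proposition 4.2]. For $c\in E^\times$ with $v(bc^2)>v(a)$, let $w_c$ be an extension of $v$ to $F$ for which $cx$ is r.t. The element $t=y/x$ satisfies
$$t^2=a+b/x^2,\qquad w_c(b/x^2)=v(bc^2)>v(a).$$
By (4), either $w_c(t^2)\notin2\Gamma$ or $w_c(1-t^2)>0$.

If $w_c$ had residue degree $2$ over $E(x)$, it would be unramified and invariant under $t\mapsto-t$, by (F2). This would contradict (5). Hence $\kappa_{w_c}=\kappa(\overline{cx})$, and $w_c$ is regular.

As $\Gamma\ne0$, there are infinitely many choices for $w_c(x)=-v(c)$. So $v$ has infinitely many regular extensions. Thus (ii) fails, and therefore so does (i). ∎

The proof also recovers the explicit description in [GB, Theorem 3.5]. Rescaling $a$ and $b$ by squares, with the matching change of coordinates, leaves $ax^2/b$ unchanged. So for any presentation of $Q$, the non-ruled extension, if it exists, is the one for which $ax^2/b$ is r.t.

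## 6. Complements

### Theorem A in residue characteristic 2

Section 4 used $\operatorname{char}\kappa\ne2$ only to prove $(*)$ and to compute the genus. We now do both in any characteristic. Keep the conclusions of Step 1, and let $A$ again be the pole divisor of $x$.

*Proof of $(*)$.* Choose $\theta\in F$ with $w(\theta)=0$ and $\bar\theta\notin\kappa(\bar x)$. Then $F=E(x)\oplus E(x)\theta$. The monomials $x^m$ and $x^m\theta$, for $m\ge0$, have $\kappa$-linearly independent residues. Choose $d\in E[x]$ with $w(d)=0$ such that $d\cdot L(A)$ lies in the $E$-span of these monomials.

Write a basis of $d\cdot L(A)$ as the three rows of a coefficient matrix. Choose a $3\times3$ submatrix whose determinant has least value, and multiply the matrix on the left by its inverse. The resulting matrix contains an identity submatrix, and its entries lie in $\mathcal O$ by Cramer's rule. The new basis therefore has linearly independent residues. After dividing by $d$, we find $y\in L(A)$ with
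$$w(y)=0,\qquad \bar y\notin\kappa+\kappa\bar x.$$

Let $\sigma$ generate $\operatorname{Aut}(F/E(x))$, so that $\sigma$ is the identity if $F/E(x)$ is inseparable. In either case, $f_1=y+\sigma y$ and $f_2=y\cdot\sigma y$ lie in $E(x)$. Since $\sigma$ preserves $w$ and $A$, we have $w(f_m)\ge0$ and $f_m\in L(mA)$ for $m=1,2$. So $f_m\in\mathcal O[x]$ has degree at most $m$. Homogenizing the equation
$$y^2-f_1y+f_2=0$$
gives the form $q$.

Any root in $\kappa(\bar x)$ of the reduced equation is a polynomial in $\bar x$, by integrality. Comparing degrees shows that it has degree at most $1$. Hence $\bar y\notin\kappa(\bar x)$, and so $\kappa_w=\kappa(\bar x,\bar y)$.

*The genus.* Let $B$ be the pole divisor of $\bar x$ in $\kappa_w$. It has degree $2$, and the reduced equation shows that $\bar y\in L(B)$. Thus $L(mB)$ contains the $2m+1$ linearly independent elements
$$1,\bar x,\dots,\bar x^m,\quad \bar y,\bar x\bar y,\dots,\bar x^{m-1}\bar y.$$
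For large $m$ its dimension is $2m+1-g$, where $g$ is the genus of $\kappa_w/\kappa$. So $g=0$. This completes the proof of Theorem A in all characteristics. ∎

### Arbitrary genus

**Corollary.** *Let $F/E$ be a regular function field of genus $g$, and let $\delta$ be the least positive degree of a divisor. Every non-ruled extension of $v$ to $F$ has an r.t. element $x$ with*
$$[F:E(x)]\le 2(g+\delta-1).$$

*Proof.* Choose $x$ and $n$ as in Section 3. Since $n$ and $\delta$ are degrees of divisors, there is a divisor $D$ of degree $n-\delta$. The Lemma and (F3) give
$$n\ge2\dim L(D)\ge2(n-\delta+1-g),$$
which rearranges to the stated bound. ∎
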